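\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}{\operatorname}
\newcommand{\diam}{\op{diam}}
\newcommand{\Out}{\op{Out}}
\newcommand{\tr}{\op{tr}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nsgp}{\trianglelefteq}

\begin{document}
\title{Diameters of finite groups after a random perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that adding $O(\log\log|G|)$ random elements to any generating set of any finite group $G$ brings the diameter down to $\eps(G)(\log|G|)^{O(1)}$, where $\eps(G)$ is the largest exponent of the abelianization of a normal subgroup. For unperturbed generating sets this bound is equivalent to Babai's conjecture. We also show that the smallest possible diameter of $G$ is governed, up to quasi-polylogarithmic factors, by the cohomology of $G$ with coefficients in lattices. In particular, after such a perturbation every generating set of an expanding group has quasi-polylogarithmic diameter.
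\end{abstract}
\maketitle

\section{Introduction}

The diameter $\diam(G,X)$ of a Cayley graph of a finite group can change enormously with the generating set $X$. Pyber and Szab\'o \cite[Question~23]{PS} asked whether it is always polylogarithmic if $G$ is an expander for some bounded generating set. Eberhard and Sabatini \cite{ES} showed that it is not: their expanding groups $C_p^{q-1}\rtimes S_q$ have generating sets of diameter $\exp(c\sqrt{\log|G|})$.

In the positive direction, let
\[
 \eps(G)=\max\{\exp(N/N') : N\nsgp G\}.
\]
Eberhard, Maini, Sabatini and Tracey \cite{EMST} proved that if Babai's conjecture \cite{BS} on the diameter of simple groups is true, then
\begin{equation}\label{eq:emst}
 \diam(G,X)\le \eps(G)(\log|G|)^{O(1)}
\end{equation}
for every finite group $G$ and every generating set $X$. Conversely, Babai's conjecture is a special case of \eqref{eq:emst}.

Both results concern the worst generating set. Well-chosen and random generating sets have been studied at length in simple groups \cite{BKL,BH,HSZ,EJ}, and it is natural to ask what happens in general.

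\begin{question}\label{ques}
Which finite groups have a small generating set of small diameter? If one such set exists, does a typical generating set behave as well?
\end{question}

Our main result proves \eqref{eq:emst} unconditionally, once a few random elements have been added. Throughout, $|G|\ge16$, $\lambda=\log\log|G|$, and random elements are uniform and independent.

\begin{theorem}\label{thMain}
There is an absolute constant $C$ such that the following holds. Let $Y$ be any generating set of a finite group $G$, and let $R$ consist of $m\ge C\lambda$ random elements of $G$. Then, with probability at least $1-1/\log|G|$,
\[
 \diam(G,Y\cup R)\le \eps(G)(\log|G|)^C .
\]
\end{theorem}

Let $d(G)$ be the minimal number of generators. By a theorem of Lubotzky \cite{Lub}, $O(d(G)+\lambda)$ random elements generate $G$ with probability at least $0.99$. So we obtain the following.

\begin{corollary}\label{corRandom}
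With probability at least $1/2$, a set of $O(d(G)+\lambda)$ random elements of $G$ has diameter at most $\eps(G)(\log|G|)^{O(1)}$. In particular the diameter is polylogarithmic if $G$ has no abelian composition factors, or if $\eps(G)$ is polylogarithmic.
\end{corollary}

The number of elements is optimal up to a factor $\log\lambda$. Indeed $A_q^{\lfloor q!/8\rfloor}$ is $2$-generated for large $q$ \cite{KL}, but $q/2\asymp\lambda/\log\lambda$ random elements almost always have a common fixed point in some coordinate.

The example in \cite{ES} shows that $\eps(G)$ can be far larger than the best diameter. The appropriate invariant for Question~\ref{ques} is
\[
 a(G)=\sup_L\,|H^2(G,L)|^{1/\op{rank}L},
\]
where $L$ runs over the nonzero $\Z G$-modules that are free of finite rank over $\Z$. The permutation module $\Z[G/H]$ gives $a(G)\ge|H/H'|^{1/|G:H|}$, which is the obstruction to expansion found by Lubotzky and Weiss \cite{LW}.

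\begin{theorem}\label{thCoh}
There is an absolute constant $C$ such that the following hold for every finite group $G$.
\begin{enumerate}[\normalfont(a)]
\item Every generating set $X$ satisfies $\diam(G,X)\ge\frac14a(G)^{1/|X|}$.
\item If $Y$ is any generating set and $R$ consists of $m\ge C\lambda$ random elements then, with probability at least $1-1/\log|G|$,
\[
 \diam(G,Y\cup R)\le a(G)^{C\lambda^2/m}\exp(C\lambda^2).
\]
\end{enumerate}
\end{theorem}

Thus a family of groups has generating sets of size $\lambda^{O(1)}$ and diameter $\exp(\lambda^{O(1)})$ if and only if $d(G)$ and $\log a(G)$ are both at most $\lambda^{O(1)}$, and in that case random sets will do. This answers Question~\ref{ques} at the quasi-polylogarithmic scale. Substituting (a) into (b) gives a positive counterpart to \cite{ES}.

\begin{corollary}\label{corPS}
Suppose that some $k$-element generating set of $G$ has diameter $D$, and let $Y$ be any generating set. Then the following hold with probability at least $1-1/\log|G|$.
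\begin{enumerate}[\normalfont(a)]
\item Adding $O(k\lambda^2)$ random elements to $Y$ gives diameter at most $D\exp(O(\lambda^2))$.
\item If $k$ is bounded and $D$ is polylogarithmic, as for an expander, then adding $O(\lambda)$ random elements to $Y$ gives diameter at most $\exp(O(\lambda^2))$.
\end{enumerate}
\end{corollary}

Let us describe the proof. Both upper bounds come from Theorem~\ref{thSeries}, which gives a normal series, with only $O(\lambda)$ abelian factors, in which every term is generated by words of polylogarithmic length. As in \cite{EMST}, we descend through abelian factors using Milnor's lemma, and we isolate chief factors by taking commutators. The difficulty is that the short generators of a deep subgroup are not random, so results on random generators of simple groups do not apply to them. We get around this in two ways. First, a random element of $G$ gives a random \emph{automorphism} of each nonabelian composition factor, however deep that factor lies. Second, if a chief factor is a product of $r$ simple groups, then one random element gives $r$ independent random Schreier generators. This is enough for a pigeonhole argument in the group that permutes the $r$ factors.

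For Theorem~\ref{thCoh}(b) we take a union bound over characters sorted by the rank of their orbits, an idea of Alon, Lubotzky and Wigderson \cite{ALW}. As in \cite{ES}, there are too many characters to treat them all. We consider only the smallest one, and count the candidates by cohomology.

\begin{remark}
We do not prove Babai's conjecture, and we do not improve the bounds for the worst generating set. We also fall short of a polylogarithmic bound in Corollary~\ref{corPS}: the proof loses a power of $\log|G|$ in each of $O(\lambda)$ abelian factors. The upper bounds depend on the classification of finite simple groups.
\end{remark}

\section{Preliminaries}

Fix $G$ and put $n=\max(\lceil\log_2|G|\rceil,n_0)$, where $n_0$ is a large absolute constant. Then $\log n\asymp\lambda$. All implied constants are absolute.

Lengths are measured in $Y$ together with the random elements drawn so far. An element is \emph{short} if its length is $n^{O(1)}$. For $H\le G$, the \emph{cost} $c(H)$ is the least $\ell$ such that $H$ is generated by elements of length at most $\ell$. The following facts are standard; compare \cite[Sections~2--3]{EMST}.

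\begin{lemma}\label{lemCost}
Let $H\le G$.
\begin{enumerate}[\normalfont(1)]
\item If $K\le H$ and every coset of $K$ in $H$ has a representative of length at most $\ell$, then $c(K)\le c(H)+2\ell$.
\item If $W\subseteq H$ consists of elements of length at most $\ell$, then the normal closure of $W$ in $H$ has cost at most $\ell+2nc(H)$.
\item If $H\nsgp G$ then $c(H')+n\le4(c(H)+n)$.
\item Let $K_1,\dots,K_r\nsgp H$ have cost at most $\ell$. Their iterated commutator subgroup, bracketed along a balanced binary tree, has cost at most $4r^2(\ell+nc(H))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is Schreier's lemma. For (2), which is Milnor's lemma, take cheapest generators of $H$. Let $W_i$ be generated by the conjugates of $W$ under words of length at most $i$ in them. Some $i\le n$ has $W_i=W_{i+1}$, and this $W_i$ is normal in $H$. Finally, the commutator of two normal subgroups is the normal closure of the commutators of their generators. So (3) and (4) follow from (2).
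\end{proof}

We use the following known results. Here $T$ is a nonabelian finite simple group.
\begin{enumerate}[(F1)]
\item A soluble group of order at most $2^n$ has derived length $O(\log n)$ \cite{Gla}.
\item A primitive permutation group of degree $b\ge2$ has composition length at most $\frac83\log_2b$ \cite{GPRV}.
\item By the classification, $T$ is $2$-generated, $4$ divides $|T|$, and $\Out(T)$ has derived length at most $3$ and order $O(\log|T|)$.
\item Every element of $T$ is a product of $O(\log|T|)$ conjugates of any given nontrivial element \cite{LSh}.
\item If $q$ is large then, with probability at least $1/2$, two random elements generate $A_q$ with diameter $q^{O(1)}$ \cite{BH,HSZ}.
\item Suppose $T$ is of Lie type, and let $\mu$ be the least degree of a nontrivial complex representation. Then $\log|T|$ and the number of conjugacy classes of $T$ are both at most $\mu^{O(1)}$ \cite{LaS,LP}.
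\end{enumerate}
Since $2^b$ does not divide $b!$, (F3) shows that a permutation group of degree $b$ has fewer than $b/2$ nonabelian composition factors.

\section{Simple groups}

We need a bound that is uniform in the rank and the field. For groups of Lie type it follows from a second moment argument of the kind used for quasirandom groups \cite{Gow}.

\begin{proposition}\label{propSimple}
Let $T$ be a nonabelian simple group of order at most $2^n$. With probability at least $1-n^{-5}$, a set of $O(\log n)$ random elements generates $T$ with diameter $n^{O(1)}$.
\end{proposition}
\begin{proof}
If $|T|$ is bounded or $T$ is alternating, take $O(\log n)$ independent pairs and apply (F3) or (F5). So by (F6) we may assume that $T$ is of Lie type with $\mu\ge25^4$.

Let $\pi$ be a nontrivial irreducible unitary representation, of degree $d_\pi$. For a probability measure $\nu$ on $T$ put
\[
 \eta_\pi(\nu)=\|\pi(\nu)\|_{\mathrm{HS}}^2/d_\pi .
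\]
Convolving $\nu$ with a probability measure, on either side, does not increase $\eta_\pi$.

Let $g\in T$ be random, and write $\eta=\eta_\pi(\nu)$, $\eta'=\eta_\pi(\nu*\delta_g*\nu)$ and $B=\pi(\nu)$. Then
\[
 \eta'=d_\pi^{-1}\tr\bigl(B^*B\,\pi(g)BB^*\pi(g)^{-1}\bigr).
\]
By Schur's lemma, $\eta'$ has mean $\eta^2$. The conjugation action on traceless matrices has no invariant vectors, and $\|B^*B\|^2_{\mathrm{HS}}=\|BB^*\|^2_{\mathrm{HS}}\le d_\pi\eta$. So by Schur orthogonality $\eta'$ has variance at most $\eta^2/\mu$. If $0<\eta\le3/5$ then $\eta^{3/2}-\eta^2\ge\eta^{3/2}/5$, and the inequalities of Chebyshev and Markov give
\begin{equation}\label{eq:square}
 \Pr(\eta'>\eta^{3/2})\le\min\Bigl(\frac{25}{\mu\eta},\,\eta^{1/2}\Bigr)\le(25/\mu)^{1/3}\le\mu^{-1/4}.
\end{equation}
Also $\eta_\pi(\frac12(\delta_1+\delta_g))=\frac12(1+\op{Re}\tr\pi(g)/d_\pi)$, and this exceeds $3/5$ with probability at most $25/\mu^2\le\mu^{-1/4}$.

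Let $u=\lceil C_0(1+\log n/\log\mu)\rceil$ for a large constant $C_0$. Choose $J=O(\log\log|T|)$ with $(3/5)^{(3/2)^J}<1/|T|$. Start with the convolution of $u$ measures of the form $\frac12(\delta_1+\delta_g)$. Then perform $J$ rounds, each consisting of $u$ steps $\nu\mapsto\nu*\delta_g*\nu$. A new random element $g$ is used every time.

For a fixed $\pi$, except with probability $(J+1)\mu^{-u/4}$, we start with $\eta_\pi\le3/5$ and, by \eqref{eq:square}, each round replaces $\eta_\pi$ by at most $\eta_\pi^{3/2}$. By (F6) and the union bound, with probability at least $1-n^{-5}$ the final measure has $\eta_\pi<1/|T|$ for all $\pi\ne1$. In that case
\[
 |T|\,\|\nu\|_2^2=1+\sum_{\pi\ne1}d_\pi^2\eta_\pi<2 .
\]
So the support of $\nu$ contains more than half of $T$, and its square is $T$.

We have $J=O(\min(\log\mu,\log n))$, so we used $u(J+1)=O(\log n)$ random elements. The support of $\nu$ consists of words of length at most $2^{uJ}(u+1)=n^{O(1)}$.
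\end{proof}

\section{A normal series with short generators}

Fix a chief series of $G$. List its nonabelian factors as $N_1,\dots,N_s$, where $N_i$ is a product of $r_i$ simple groups, in such a way that
\[
 r_1\le r_2\le\dots\le r_s .
\]
This need not be the order in which they occur in the series. Let $C_i=C_G(N_i)$, and let $D_i$ be the group of elements of $G$ that induce inner automorphisms of $N_i$. Then $D_i/C_i$ is the unique minimal normal subgroup of $G/C_i$, and we identify it with $N_i$. The subgroups $C_i$ are distinct. By (F3),
\begin{equation}\label{eq:index}
 |G:D_i|\le n^{3r_i}.
\end{equation}
Moreover
\begin{equation}\label{eq:order}
 C_j\not\le C_i\qquad(j<i).
\end{equation}
Otherwise $G/C_i$ is a proper quotient of $G/C_j$, so $N_i$ is a chief factor of $G/D_j$. But $G/D_j$ is an extension of a soluble group by a subgroup of $S_{r_j}$, so this forces $r_i<r_j/2$.

We define a descending series of normal subgroups, starting from $G$. Given the current term $Q\ne1$, let $i$ be the least index with $Q\not\le C_i$, if there is one.
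\begin{itemize}
\item If $i$ exists and $Q\le D_i$, the next term is $Q\cap C_i$. We call this a \emph{removal}. The corresponding factor is isomorphic to $N_i$.
\item Otherwise the next term is $Q'$. We call this a \emph{derived step}.
\end{itemize}
The series depends neither on $Y$ nor on the random elements.

\begin{theorem}\label{thSeries}
The series reaches $1$ after $O(\log n)$ derived steps and at most $n$ removals. Moreover, after adding $O(\log n)$ random elements to $Y$, the following holds with probability $1-O(n^{-2})$. Every term has cost $n^{O(1)}$, and for every removal each coset of $Q\cap C_i$ in $Q$ contains a short element.
\end{theorem}

\subsection{The number of derived steps}

Let $Q(t)$ be the term reached just before the $(t+1)$th derived step, or $1$ if the series has already ended.

\begin{lemma}\label{lemSteps}
There is a constant $C_1$ such that $Q(t)$ acts trivially in every transitive action of $G$ of degree $r$, whenever $t\ge C_1\log r$.
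\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Observe first that if the lemma holds in all degrees up to $r_i$ then
\begin{equation}\label{eq:removed}
 Q(t)\le C_i\qquad\text{for }t\ge C_1\log r_i+4 .
\end{equation}
Indeed $Q(\lceil C_1\log r_i\rceil)$ normalizes every simple factor of $N_1,\dots,N_i$. By (F3), three derived steps later the current term lies in $D_1\cap\dots\cap D_i$. Removals then bring it into $C_1\cap\dots\cap C_i$ before the next derived step.

Now consider a transitive action of degree $r>1$. Take minimal blocks of size $b\ge2$, with $b=r$ if the action is primitive, and let $P$ be the primitive group induced on a block. In the image of $G$, let $B$ be the kernel of the action on blocks. It is a subdirect product of $r/b$ copies of a normal subgroup of $P$. The number of nonabelian composition factors of $P$ is at most $\min(b/2,\frac83\log_2b)\le b^{0.9}$. Hence $B$ has at most $rb^{-0.1}$ of them.

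Let $t_1=\lceil C_1\log(rb^{-0.1})\rceil+4$. By induction, $Q(t_1)$ maps into $B$. By \eqref{eq:removed} and the Jordan--H\"older theorem, it centralizes every nonabelian chief factor of $G$ that has at most $rb^{-0.1}$ simple factors. Therefore its image is soluble. By (F2), applied on each block, the image has derived length at most $\frac83\log_2b$. Finally $t_1+\frac83\log_2b\le C_1\log r$ if $C_1$ is large enough.
\end{proof}

Since $r_i\le n$, \eqref{eq:removed} shows that after $O(\log n)$ derived steps the current term lies in every $C_i$, and so is soluble. By (F1), the series ends after $O(\log n)$ further steps. This proves the first assertion of Theorem~\ref{thSeries}.

\subsection{Covering a nonabelian chief factor}

We draw three independent batches of $O(\log n)$ random elements. The first is used as follows.

Let $T$ be a simple factor of some $N_i$. Let $H_T\le G$ consist of the elements that normalize $T$ and induce inner automorphisms of it. Then $|G:H_T|\le n^3$, so $H_T$ has coset representatives of length at most $n^3$ in $Y$. Multiplying a random element of $G$ by the inverse of its representative gives a random element of $H_T$, and hence a random inner automorphism of $T$. There are at most $n$ choices of $T$. So by Proposition~\ref{propSimple}, with probability at least $1-n^{-4}$,
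\begin{equation}\label{eq:inner}
 \text{every inner automorphism of every $T$ is induced by a short element of $H_T$.}
\end{equation}
We assume this from now on.

\begin{lemma}\label{lemCover}
Let $M\nsgp G$ have cost $n^{O(1)}$, with $M\le D_i$ and $M\not\le C_i$. Then every element of $N_i$ is the image of a short element of $M$.
\end{lemma}
\begin{proof}
The natural map $\psi\colon M\to N_i$ is onto. Let $T$ be a simple factor of $N_i$, and let $z\in M$ be a short element such that $\psi(z)$ has nontrivial $T$-coordinate. By \eqref{eq:inner} and (F4), short products of $H_T$-conjugates of $z$ realize every possible $T$-coordinate. If $\psi(z)\in T$, then the images of all these products lie in $T$.

First take $z$ among the short generators of $M$. By Lemma~\ref{lemCost}(1), the kernel $K_T$ of the projection $M\to T$ has cost $n^{O(1)}$. If $r_i>1$, the balanced commutator of the subgroups $K_{T^*}$ with $T^*\ne T$ has image exactly $T$. It has cost $n^{O(1)}$ by Lemma~\ref{lemCost}(4). So there is a short $z\in M$ with $1\ne\psi(z)\in T$, and this is clear if $r_i=1$. Hence every element of $T$ is the image of a short element of $M$. Now multiply over the $r_i$ factors.
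\end{proof}

\subsection{Separating the chief factors}

The next lemma is the main step. It finds short elements of a subgroup whose index may be very large, and keeps them random in one coordinate. The pigeonhole argument uses the cubes of Babai and Szemer\'edi \cite{BSz}.

\begin{lemma}\label{lemPigeon}
Let $B\le E\le D_i$ be normal subgroups of $G$ with $B\not\le C_i$ and $|G:E|\le n^{6r_i}$. Let $T$ be a simple factor of $N_i$, and put $q=\lceil\log_2n\rceil$. Draw random elements $g_1,\dots,g_{7q}$, and condition on their images in $G/B$. Then there are short words $w_1,\dots,w_q$ in $Y$ and the $g_k$, depending only on these images, whose values lie in $E$ and induce independent uniformly random inner automorphisms of $T$.
\end{lemma}
\begin{proof}
Write $g_k=g_k^0b_k$, where $g_k^0$ is fixed by the conditioning and the $b_k$ are random elements of $B$. Since $B$ maps onto $N_i$, the $7qr_i$ coordinates of the images of the $b_k$ in $N_i$ are independent and uniform.

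For each simple factor $x$ of $N_i$, choose $t_x$ of length at most $n$ in $Y$ that conjugates $T$ to $x$. Consider the Schreier generators
\[
 h_{k,x}=t_{g_kx}^{-1}\,g_k\,t_x=(t_{g_kx}^{-1}\,g_k^0\,t_x)(t_x^{-1}b_kt_x).
\]
The factor $g_kx$ is determined by the conditioning, because $B\le D_i$. Each $h_{k,x}$ normalizes $T$. It induces a fixed automorphism composed with the inner automorphism given by the $x$-coordinate of $b_k$. These inner automorphisms are independent and uniform.

Go through the $h_{k,x}$ in some order, retaining some of them. At each stage let $\Sigma$ be the set of ordered subproducts of the elements retained so far. Retain the next element $h$ if and only if $h\notin\Sigma^{-1}\Sigma E$. Each retained element doubles the size of the image of $\Sigma$ in $G/E$. So at most $\log_2|G:E|\le6qr_i$ elements are retained, and at least $q$ are rejected.

For each rejected $h$ we obtain a short word $\sigma h\sigma'^{-1}\in E$, where $\sigma$ and $\sigma'$ involve only retained elements. All these choices depend only on the images in $G/B$. Now condition also on the automorphisms of $T$ induced by the retained elements. The automorphisms induced by our words are then independent, and each is uniform on a coset of the inner automorphism group. They are inner because $E\le D_i$.
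\end{proof}

\begin{lemma}\label{lemM}
With probability $1-O(n^{-2})$, for every $i$ there is a perfect subgroup $M_i\nsgp G$ of cost $n^{O(1)}$ with
\[
 M_i\le D_i\cap C_1\cap\dots\cap C_{i-1},\qquad M_i\not\le C_i .
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lemPigeon} to the second batch, with $B=E=D_i$. Except with probability $60^{-q}\le n^{-5}$, we find a short element of $D_i\setminus C_i$. Suppose that this succeeds for all $i$. Applying Lemma~\ref{lemCover} to the normal closures, we see that for each $j$ every element of $N_j$ is the image of a short element of $D_j$.

Now let $j<i$, and use the third batch with
\[
 B=D_i\cap C_j,\qquad E=D_i\cap D_j .
\]
By \eqref{eq:order}, the images of both $D_i$ and $C_j$ in $G/C_i$ contain the perfect group $N_i$. So the image of $[D_i,C_j]\le B$ does too, and $B\not\le C_i$. The bound on $|G:E|$ follows from \eqref{eq:index}, as $r_j\le r_i$.

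Since $B\le C_j$, the image of each $w_k$ in $N_j$ is determined by the conditioning. Choose a short $v_k\in D_j$ with the same image, using only $Y$ and the first two batches. Then $v_k^{-1}w_k\in C_j$. This element lies in $C_i$ only if $w_k$ induces one prescribed automorphism of $T$. So, except with probability $n^{-5}$, we find a short element of $C_j\setminus C_i$. Suppose that this succeeds for all pairs $j<i$.

For fixed $i$ we now have a short element of $D_i\setminus C_i$, and one of $C_j\setminus C_i$ for each $j<i$. Take the balanced commutator of their normal closures. It lies in $D_i\cap C_1\cap\dots\cap C_{i-1}$, and it maps onto $N_i$ because the image of each normal closure contains $N_i$. Let $M_i$ be the last term of its derived series, which is reached in $O(\log n)$ steps by (F1). By Lemma~\ref{lemCost}(2)--(4), $c(M_i)=n^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thSeries}]
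Consider the removal $Q\mapsto Q\cap C_i$. Each earlier step was a derived step or an intersection with some $C_j$, $j<i$. Since $M_i$ is perfect and lies in these $C_j$, we have $M_i\le Q$. By Lemma~\ref{lemCover}, every coset of $Q\cap C_i$ in $Q$ contains a short element of $M_i$. By Lemma~\ref{lemCost}(1), $M_i\cap C_i$ has cost $n^{O(1)}$.

Take generators $z$ of $Q$ of length at most $c(Q)$, and choose a short $m_z\in M_i$ in the coset of each. Let $W$ be the normal closure in $G$ of $M_i\cap C_i$ and the elements $zm_z^{-1}$. Then $W\le Q\cap C_i$ and $Q=WM_i$, so $Q\cap C_i=W(M_i\cap C_i)=W$. Therefore
\[
 c(Q\cap C_i)\le c(Q)+n^{O(1)} .
\]
Thus each of the at most $n$ removals only \emph{adds} $n^{O(1)}$ to the cost. Each of the $O(\log n)$ derived steps multiplies $c(Q)+n$ by at most $4$. So every term has cost $n^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMain}]
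An abelian factor $Q/Q'$ of the series has exponent at most $\eps(G)$, and is generated by at most $n$ short elements. So each of its cosets contains an element of length $\eps(G)n^{O(1)}$. The cosets of the other factors contain short elements. Add up these bounds over the series.
\end{proof}

\section{Cohomology and abelian factors}

For a lattice $L$ as in the introduction, let $\T_L=(L\otimes\R)/L$. Since $G$ is finite, its cohomology with coefficients in $L\otimes\R$ vanishes in positive degrees, and so
\[
 H^2(G,L)\cong H^1(G,\T_L).
\]
Inflation is injective on $H^1$, so $a(G/N)\le a(G)$ for all $N\nsgp G$.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thCoh}(a)]
Let $D=\diam(G,X)$ and $\rho=\op{rank}L$. Take the Voronoi cell of $L$ for a $G$-invariant inner product, and use it as the unit ball of a norm. This norm is $G$-invariant, and nonzero vectors of $L$ have norm at least $2$. A ball of radius $\eta\le1$ in $\T_L$ has Haar measure $\eta^\rho$.

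Suppose that a cocycle $\gamma\colon G\to\T_L$ has norm at most $1/(2D)$ on $X$. Then every $\gamma(g)$ has a lift $\tilde\gamma(g)\in L\otimes\R$ of norm at most $1/2$. The lattice vector $\tilde\gamma(gh)-\tilde\gamma(g)-g\tilde\gamma(h)$ has norm less than $2$, so it vanishes. Thus $\tilde\gamma$ is a cocycle, and hence $\gamma$ is a coboundary.

It follows that the restrictions to $X$ of cocycles in distinct classes are the centres of disjoint balls of radius $1/(4D)$ in $\T_L^X$. Therefore $|H^2(G,L)|\le(4D)^{\rho|X|}$.
\end{proof}

\subsection{Random orbits in an abelian normal subgroup}

Let $A$ be an abelian normal subgroup of $G$, written additively, and let $K=G/A$. Fix a section $\sigma\colon K\to G$ with $\sigma(1)=1$, and let $f(x,y)=\sigma(x)\sigma(y)\sigma(xy)^{-1}\in A$ be its factor set.

\begin{proposition}\label{propAbelian}
Let $F$ be a $K$-invariant generating set of $A$ containing all values of $f$. Let $b_1,\dots,b_r$ be random elements of $A$, where $r\ge2$. With probability at least $1-n^{-2}$,
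\[
 \diam(A,\,F\cup Kb_1\cup\dots\cup Kb_r)\le n^{O(1)}a(G)^{4/r}.
\]
\end{proposition}

Put $\Lambda=\lceil n^{10}a(G)^{2/r}\rceil$ and $\delta=1/(4\Lambda)$. For a character $\omega\colon A\to\R/\Z$, let $\tilde\omega$ be its lift to $(-\frac12,\frac12]$, and write $\|\omega\|_Z=\max_{y\in Z}|\tilde\omega(y)|$ for $Z\subseteq A$. The group ring acts on characters by $(\omega u)(y)=\omega(uy)$.

Call $u=\sum_z u_zz\in\Z K$ \emph{small} if $\sum_z|u_z|\le\Lambda$. Let $I(\omega)\subseteq\R K$ be the linear span of the small $u$ with $\omega u=0$. It is a right ideal. Put
\[
 U(\omega)=I(\omega)^\perp\subseteq\R^K,\qquad\rho(\omega)=\dim U(\omega).
\]
Every $I(\omega)$ contains the span $I_0$ of the small $u$ that annihilate $A$. We claim that
\begin{equation}\label{eq:I0}
 \rho(\omega)\le\dim\R K/I_0\le n^2 .
\end{equation}
Indeed $A$ has at most $2^{n^2}$ endomorphisms. So any $n^2+1$ elements of $K$ have two subset sums that act identically on $A$, and the difference of these sums is small.

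\begin{lemma}\label{lemProb}
If $b\in A$ is random then $\Pr(\|\omega\|_{Kb}\le\delta)\le(2n^2/\Lambda)^{\rho(\omega)}$.
\end{lemma}
\begin{proof}
Let $\rho=\rho(\omega)$, and choose $z_1,\dots,z_\rho\in K$ that are linearly independent modulo $I(\omega)$. Let $J=\lfloor\Lambda/n^2\rfloor$. By \eqref{eq:I0}, the characters $\omega z_i$ satisfy no nontrivial integer relation with coefficients at most $J$ in absolute value. So if
\[
 \kappa(t)=\frac1{J+1}\Bigl|\sum_{j=0}^Je^{2\pi ijt}\Bigr|^2
\]
is the Fej\'er kernel, then $\prod_i\kappa(\omega(z_ib))$ has mean $1$. Also $\kappa\ge0$ everywhere, and $\kappa(t)\ge(J+1)/2\ge\Lambda/(2n^2)$ for $|t|\le\delta$. Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lemCount}
For a given subspace $U$ of dimension $\rho\ge1$, at most $a(G)^\rho$ characters satisfy $U(\omega)=U$ and $\|\omega\|_F\le\delta$.
\end{lemma}
\begin{proof}
We may assume that there is such a character. Then $U$ is a rational subspace, invariant under the action $(x\xi)(z)=\xi(zx)$. So $L=U\cap\Z^K$ is a $G$-lattice of rank $\rho$, on which $A$ acts trivially, and $\T_L\subseteq(\R/\Z)^K$.

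For each such $\omega$, define a $K$-equivariant homomorphism $\Phi\colon A\to(\R/\Z)^K$ by $\Phi(y)=(\omega(zy))_{z\in K}$. For $y\in F$ put $\tilde\Phi(y)=(\tilde\omega(zy))_{z\in K}$. If $u$ is small and $\omega u=0$, then $\langle u,\tilde\Phi(y)\rangle$ is an integer of absolute value at most $1/4$, so it is zero. Thus $\tilde\Phi(F)\subseteq U$. Since $F$ generates $A$, we get $\Phi(A)\subseteq\T_L$.

The map $\tilde\Phi\circ f\colon K\times K\to U$ satisfies the $2$-cocycle identity modulo $1$. It satisfies it exactly, because $4\delta<1$. As $H^2(K,U)=0$, there is $\varphi\colon K\to U$ with
\[
 \tilde\Phi(f(x,x'))=\varphi(x)+x\varphi(x')-\varphi(xx').
\]
Then $y\sigma(x)\mapsto\Phi(y)+\varphi(x)$, for $y\in A$ and $x\in K$, is a cocycle $G\to\T_L$ that restricts to $\Phi$ on $A$. Coboundaries vanish on $A$, and $\Phi$ determines $\omega$. So distinct characters give distinct classes in $H^1(G,\T_L)$.
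\end{proof}

Call $\omega\ne0$ \emph{critical} if there is a $K$-invariant set $Z$, with $F\subseteq Z\subseteq A$, such that $\|\omega\|_Z\le\delta$ and $\|\omega\|_Z\le\|\omega'\|_Z$ for all $\omega'\ne0$. This property does not involve the random elements $b_i$.

\begin{lemma}\label{lemTypes}
If $\omega$ is critical then $\rho(\omega)\ge1$. For each $\rho$, at most $(14\Lambda n^3)^\rho$ subspaces of dimension $\rho$ have the form $U(\omega)$ with $\omega$ critical.
\end{lemma}
\begin{proof}
Let $Z$ be as in the definition, and let $v=\tilde\omega|_Z\in\R^Z$. Then $v\ne0$, since $F$ generates $A$. The group $K$ acts on the right on $\R^Z$ by permuting coordinates. If $u$ is small then $\|vu\|_\infty\le1/4$, so $vu$ is the lift of $\omega u$ on $Z$. Hence, for small $u$,
\[
 \omega u=0\ \Longrightarrow\ vu=0,\qquad\qquad\omega u\ne0\ \Longrightarrow\ \|vu\|_\infty\ge\|v\|_\infty .
\]
In particular the nonzero module $V=v\,\R K$ is a quotient of $\R K/I(\omega)$. So $1\le\dim V\le\rho(\omega)=\rho$.

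By John's theorem, $V$ has a $K$-invariant Euclidean norm within a factor $\sqrt\rho\le n$ of $\|\cdot\|_\infty$. Scale it so that $|v|=1$. For small $u$ we then have $|vu|=0$ if $\omega u=0$, and $|vu|\ge1/n$ otherwise.

Since $V$ is a quotient of $\R K/I_0$, \eqref{eq:I0} leaves at most $(n^2+1)^\rho$ possibilities for its isomorphism type. Isomorphic orthogonal representations are isometric, so we may fix one model of each type. Cover the unit sphere of each model by at most $(7\Lambda n)^\rho$ balls of radius $1/(3\Lambda n)$.

Suppose that two critical characters give vectors $v,v'$ in the same ball. Then $|vu-v'u|<1/n$ for all small $u$. So the two characters are annihilated by the same small $u$, and they have the same subspace $U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propAbelian}]
Let $Z=F\cup Kb_1\cup\dots\cup Kb_r$. If some $\omega\ne0$ has $\|\omega\|_Z\le\delta$, then a nonzero character minimizing $\|\omega\|_Z$ is critical. By Lemmas~\ref{lemProb}--\ref{lemTypes}, this happens with probability at most
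\[
 \sum_{\rho\ge1}\Bigl(14\Lambda n^3\,a(G)\,(2n^2/\Lambda)^r\Bigr)^\rho\le\sum_{\rho\ge1}(56n^{-3})^\rho\le n^{-2}.
\]
Here we used $r\ge2$ and $\Lambda^{r-1}\ge n^{10(r-1)}a(G)$.

So assume that $\|\omega\|_Z>\delta$ for all $\omega\ne0$. Let $E\subseteq Z$ be a maximal subset with distinct subset sums. Then $|E|\le n$, and every element of $Z$ is a combination of $E$ with coefficients in $\{0,\pm1\}$. Hence $\|\omega\|_E>\delta/n$ for all $\omega\ne0$. The nontrivial eigenvalues of the lazy random walk on $A$ with steps $\pm E$ therefore lie in $[0,1-4\delta^2/n^3]$. After $n^4/\delta^2$ steps this walk has full support, and $n^4/\delta^2\le n^{O(1)}a(G)^{4/r}$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thCoh}(b)]
Use half of the random elements for Theorem~\ref{thSeries}. Let $w=O(\log n)$ be the number of derived steps in the series. We may assume $w\ge1$, since otherwise Theorem~\ref{thSeries} already gives diameter $n^{O(1)}$. Reserve $r=\lfloor m/(2w)\rfloor\ge2$ new random elements for each derived step.

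We descend the series, keeping an upper bound $\ell$ for the diameter of $G/Q$. We start with $\ell=n^{O(1)}$, chosen to exceed the cost of every term. A removal adds $n^{O(1)}$ to $\ell$.

At a derived step, work in $G/Q'$, with $A=Q/Q'$. Choose the section $\sigma$ to consist of words of length at most $\ell$ in the elements drawn so far. Let $F$ consist of all conjugates of the values of the factor set and of the short generators of $Q$. Each of the $r$ new random elements $g$ gives a random element $b=g\,\sigma(gA)^{-1}$ of $A$. The elements of $F$ and the conjugates of these $b$ all have length at most $5\ell$. So by Proposition~\ref{propAbelian}, except with probability $n^{-2}$, the step multiplies $\ell$ by at most $n^{O(1)}a(G)^{4/r}$.

Altogether, with probability $1-O(n^{-2}\log n)\ge1-1/n$, the diameter of $G$ is at most
\[
 n^{O(w)}a(G)^{4w/r}\le\exp(O(\lambda^2))\,a(G)^{O(\lambda^2/m)}.\qedhere
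\]
\end{proof}

\end{document}
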